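\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ind}{\mathrm{ind}\,}
\newcommand{\coker}{\mathrm{coker}\,}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\sT}{{\mathbb T}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\sZ}{{\mathbb Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rbx}{\hfill{\rule{1.8mm}{1.8mm}}\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\begin{document}

\begin{center}
{\LARGE Kernels and Cokernels of Toeplitz plus Hankel\\[1ex]
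Operators with Arbitrary Generating Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
The kernel and cokernel of $T(a)+H(b)$ on $H^p$, $1<p<\infty$, are
described for all $a,b\in L^\infty$, with no matching, invertibility
or Fredholm assumption. At most two model spaces are needed, and the
data of the description do not depend on $p$. If
$a(t)a(1/t)=b(t)b(1/t)$ and the operator is Fredholm, then its two
auxiliary functions always admit antisymmetric factorizations with
inner middle factors. Either both inner factors can be dropped and two
Muckenhoupt conditions hold, or both have infinite degree. Formulas
for the kernel are given in each case.
\end{abstract}

\section{Introduction}\label{s1}

Two null spaces are attached to a bounded linear operator on a Banach
space: its kernel, and the kernel of its adjoint, which we call the
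cokernel. If both have finite dimension and the range is closed, the
operator is Fredholm, and the difference of the two dimensions is its
index. The index is stable under small perturbations and can often be
read off from a symbol. The null spaces are less stable and much
harder to find.

This paper deals with the null spaces of the Toeplitz plus Hankel
operators $T(a)+H(b)$ on the Hardy spaces $H^p$ of the unit circle
$\sT$. Ehrhardt \cite{E1,E2} expressed the defect numbers of Fredholm
operators of this form through a factorization of a $2\times2$ matrix
function. More detailed results are known under the matching condition
\begin{equation}\label{match}
a\wt a=b\wt b,\qquad\text{where }\ \wt a(t):=a(1/t).
\end{equation}
They are stated in terms of $c=a/b$ and $d=a/\wt b$. Didenko and
Silbermann \cite{DS} described the kernel and cokernel when $T(c)$ and
$T(d)$ are both Fredholm, and also when $a,b$ are piecewise continuous
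and $T(a)+H(b)$ is Fredholm. They further reduced the kernel to those
of $T(c)$ and $T(d)$ when $T(c)$ is right-invertible. Later work on
invertibility is surveyed in \cite{DS2}. Basor and Ehrhardt \cite{BE}
computed the defect numbers of a Fredholm operator satisfying
\eqref{match}, provided that $c$ and $\wt d$ admit antisymmetric
factorizations. They proved that such factorizations exist in the
piecewise continuous case, and showed by an example that in general
they need not.

Our main result, Theorem \ref{main}, requires none of these
hypotheses. For arbitrary $a,b\in L^\infty$ there are bounded
functions $f_j,g_j$ of bounded type, $1\le j\le\nu\le2$, such that for
every $p\in(1,\infty)$
\[
\ker(T(a)\pm H(b))=\Big\{\sum f_jk_j:\ \sum f_jk_j\in H^p,\
\sum g_jk_j\in H^p\Big\}.
\]
If $\log|a|$ is integrable, then $\nu=2$, and the $k_j$ run through
the even or odd functions built from a model space. Otherwise
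$\nu\le1$, and the symmetry is required only on the support of $a$ and
its reflection. The form is that of \cite[Theorem 6.2]{DS}, an
explicit space cut down by divisibility conditions, with inner
functions in place of the powers of $t$.

The pattern for such a statement is Dyakonov's description \cite{Dy}
of scalar Toeplitz kernels by means of Bourgain's factorization
theorem \cite{Bo}. Ball, Bolotnikov and ter Horst
\cite[Theorem 7.4]{BBH} extended it to block Toeplitz operators on
$H^2$, using Barclay's matrix version \cite{Ba} of Bourgain's theorem.
For $p=2$ and invertible $a$, their result and \cite[Lemma 3.2]{DS}
parametrize the direct sum of the two kernels above. We also use
Barclay's theorem. The new steps are to make the factors compatible
with the flip, which separates the two operators, and to treat
non-invertible $a$.

Section \ref{s3} contains the main theorem. In Section \ref{s4} we
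show that if the kernel and cokernel are both non-trivial, then each
is determined by one scalar equation. We also show that every
finite-dimensional kernel has a basis consisting of at most two
chains. Section \ref{s5} treats arbitrary matching pairs by scalar
factorizations. It also finds all functions $c$ for which the
Coburn--Simonenko theorem holds for every invertible $a$. Section
\ref{s6} covers all Fredholm operators with matching pairs. There we
prove that an inner factor is the only obstruction to the
factorizations of \cite{BE}, and we determine exactly when the
obstruction is absent. Section \ref{s7} gives two examples.

The functions $f_j$ of the main theorem come from an existence
theorem, and no closed formula for them is claimed. Likewise, when the
inner factors of Section \ref{s6} have infinite degree, we describe
the kernel but give no explicit Fredholm criterion. The second example
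shows that this case contains a class of truncated Toeplitz operators.

\section{Spaces and operators}\label{s2}

Throughout, $1<p<\infty$ and $1/p+1/q=1$. Integrals over $\sT$ are
taken with respect to normalized Lebesgue measure, and $\sT_\pm$ are
the upper and lower half-circles. We write $GL^\infty$ for the group
of invertible elements of $L^\infty$. Let $P$ be the Riesz projection,
understood on $L^1$ as the Cauchy integral, and put
$P_0y:=Py-\frac12\int y$. For a measurable function $f$ let
\[
\wt f(t):=f(1/t),\qquad Jf:=t^{-1}\wt f,\qquad f^\#:=\ol{\wt f}.
\]
Thus $J^2=I$ and $JPJ=I-P$. The Toeplitz and Hankel operators on $H^p$
are $T(a)f=P(af)$ and $H(b)f=P(bJf)$.

We identify the dual of $H^p$ with $H^q$ by the bilinear form
$(f,v)=\int f\wt v$ and denote adjoints by a prime. For
$A:=T(a)+H(b)$ this gives
\begin{equation}\label{adj}
A'=T(\wt a)+H(b),\qquad \coker A:=\ker A'\subset H^q.
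\end{equation}
The cokernel in the sense of \cite{DS} is the image of this space
under $v\mapsto v^\#$. By \eqref{adj}, every result on kernels is also
a result on cokernels.

A function $k$ is even if $\wt k=k$ and odd if $\wt k=-k$. Put
\[
s:=t+t^{-1},\qquad \omega:=t^{-1}-t,\qquad
\Pi_n:=\mathrm{span}\{s^j:0\le j<n\},
\]
so that $\Pi_n=\{0\}$ for $n\le0$. Comparison of Fourier coefficients
shows that
\begin{equation}\label{odd}
\text{the odd functions in $t^{-n}H^1$ form the space $\omega\Pi_n$},
\qquad n\in\sZ.
\end{equation}
For a measurable function $\gamma$ put
\[
K_p(\gamma):=\{u\in H^p:Ju=\gamma u\}.
\]
If $\gamma\in L^\infty$ and $\gamma\wt\gamma=1$, then $\gamma$ is
called a matching function. In this case $K_p(\pm\gamma)$ are the
spaces $\im\mathbf P_\gamma^\pm$ of \cite{DS}, and their direct sum is
$\ker T(\gamma)$. Every matching function equals $\phi/\wt\phi$ for
some $\phi\in GL^\infty$: take $\phi=\gamma$ on $\sT_+$ and $\phi=1$
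on $\sT_-$.

Let $N$ be the field of functions of bounded type, that is, of
quotients of $H^\infty$-functions. Let $N^+\subset N$ be the Smirnov
class and $N^\infty:=N\cap L^\infty$. If $0\ne f\in N$, then
$\log|f|\in L^1$ and $\theta f\in N^+$ for some inner function
$\theta$. Moreover, $N^+\cap L^p=H^p$. For these facts, and for
Frostman's theorem, see \cite{Ga}. We need three further known
results.

\begin{thm}\label{known}
\begin{enumerate}
\item {\rm (Douglas and Rudin \cite{DR})} The linear span of the
quotients of inner functions is dense in $L^\infty$.
\item {\rm (Bourgain \cite{Bo} for $n=1$, Barclay \cite{Ba})} Every
invertible element of $L^\infty_{n\times n}$ has the form $h_1^*h_2$
with $h_1,h_2\in H^\infty_{n\times n}$.
\item {\rm (Wiener and Masani \cite{WM})} If
$W\in L^\infty_{n\times n}$ and $\log|\det W|\in L^1$, then
$W^*W=O^*O$ for some $O\in H^\infty_{n\times n}$.
\end{enumerate}
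\end{thm}

If $\theta$ is inner, then $\wt\theta=1/\theta^\#\in N$. Hence (i)
shows that the functions $x$ with $x,\wt x\in N^\infty$ are dense in
$L^\infty$.

Given $a,b\in L^\infty$, define
\[
B_\pm f:=\pm\wt bf+\wt aJf,\qquad B:=B_+,\qquad
E:=\{t\in\sT:|a(t)|+|\wt a(t)|>0\}.
\]

\begin{lem}\label{basic}
\begin{enumerate}
\item $\ker(T(a)\pm H(b))=\{f\in H^p:B_\pm f\in H^p\}$.
\item If $\wt k=\pm k$ on $E$, then $B_\pm(kf)=\pm kBf$. Also,
$B(\omega f)=-\omega B_-f$.
\item $f_1Bf_2-f_2Bf_1=t^{-1}\wt a\,(f_1\wt f_2-\wt f_1f_2)$.
\end{enumerate}
\end{lem}

\pf We have $(T(a)\pm H(b))f=PJB_\pm f=J(I-P)B_\pm f$, which gives
(i). The other identities follow from the definition and from
$J(kf)=\wt kJf$. \rbx

\section{Kernels in the case of arbitrary generating
functions}\label{s3}

By Lemma \ref{basic}(i), the kernel of $A$ lies in the space
\[
\cD=\cD(a,b):=\{f\in N:Bf\in N\},
\]
which does not depend on $p$. We first show that $\cD$ is large when
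$\log|a|$ is integrable.

\begin{lem}\label{dens}
Let $V\in L^\infty_{n\times n}$ and $\wt VV=I$. Every solution
$\Phi\in(L^\infty)^n$ of the equation $J\Phi=V\Phi$ is a uniform limit
of solutions belonging to $(N^\infty)^n$.
\end{lem}

\pf The operator $\Sigma\Phi:=J(V\Phi)$ is a bounded involution of
$(L^\infty)^n$, and the solutions are its fixed points. Write
$V=h_1^*h_2$ by Theorem \ref{known}(ii). The matrix
$h_2^{-1}=V^{-1}h_1^*$ is bounded, and its entries belong to $N$. If
$x,\wt x\in(N^\infty)^n$, then both
\[
\Psi:=h_2^{-1}x\quad\text{and}\quad
\Sigma\Psi=t^{-1}\wt{h_1^*}\,\wt x
\]
belong to $(N^\infty)^n$, because $\wt{h_1^*}\in H^\infty_{n\times n}$.
By Theorem \ref{known}(i), these vectors $\Psi$ are dense in
$(L^\infty)^n$. So the vectors $\frac12(\Psi+\Sigma\Psi)$ are dense in
the space of fixed points. \rbx

\begin{cor}\label{scal}
For every matching function $\gamma$ there is $u\in N\cap GL^\infty$
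with $Ju=\gamma u$.
\end{cor}

\pf The function equal to $1$ on $\sT_+$ and to $t^{-1}\wt\gamma$ on
$\sT_-$ is an invertible solution. Approximate it by Lemma
\ref{dens}. \rbx

\begin{prop}\label{dense}
If $\log|a|\in L^1$, then $\cD\cap L^\infty$ is dense in $L^\infty$.
\end{prop}

\pf Suppose first that $a\in GL^\infty$, and put
\begin{equation}\label{V}
V:=\begin{pmatrix}-\wt b/\wt a&1/\wt a\\
a-b\wt b/\wt a&b/\wt a\end{pmatrix}.
\end{equation}
Direct multiplication gives $\wt VV=I$. For $\Phi=(f,g)^T$, the first
row of $J\Phi=V\Phi$ says that $g=Bf$. The second row then reads
$Jg=af+bJf$, which is the same relation. Thus the bounded solutions
are the vectors $(f,Bf)^T$ with $f\in L^\infty$, and Lemma \ref{dens}
gives the assertion.

In the general case we find $\eta\in N$ such that
$|\wt b-\eta|\le|\wt a|$. Apply Theorem \ref{known}(iii) to
\[
W:=\begin{pmatrix}\wt a&0\\ \wt b&-1\end{pmatrix}.
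\]
The matrix $U:=WO^{-1}$ is unitary almost everywhere. By Theorem
\ref{known}(i) there is $x\in(N^\infty)^2$ with
$|Ux-(1,0)^T|<1/2$ almost everywhere. The vector
$(X_1,X_2)^T:=O^{-1}x$ has entries in $N$, and $W$ maps it to $Ux$.
Hence
\[
|\wt bX_1-X_2|<1/2<|\wt aX_1|,
\]
and we can take $\eta=X_2/X_1$.

Let $h$ be an outer function with $|h|=|\wt a|$. Define $a_1,b_1$ by
$\wt a=h\wt a_1$ and $\wt b-\eta=h\wt b_1$. Then $|a_1|=1$,
$|b_1|\le1$ and
\[
Bf=\eta f+h(\wt b_1f+\wt a_1Jf).
\]
So $\cD(a,b)=\cD(a_1,b_1)$, and the first part of the proof applies.
\rbx

For an inner function $\theta$ introduce the parameter spaces
\[
\cE_p^\pm(\theta,E):=\{k\in\ol\theta H^p:\wt k=\pm k\text{ on }E\},
\qquad \cE_p^\pm(\theta):=\cE_p^\pm(\theta,\sT).
\]
They are explicit. In terms of the model space
$\cM:=H^p\cap\theta^\#\ol{H^p}$,
\begin{align}
\cE_p^\pm(\theta)&=\{x\pm\wt x:x\in\cM\},\label{E1}\\
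\cE_p^\pm(\theta,E)&=\cE_p^\pm(\theta)+
P_0\{y\in L^p:\wt y=\mp y,\ y=0\text{ on }E\}.\label{E2}
\end{align}
Indeed, $\cM$ consists of those $x\in H^p$ for which
$\wt x\in\ol\theta H^p$. To get \eqref{E1}, take $x=P_0k$. To get
\eqref{E2}, subtract $P_0(k\mp\wt k)$ from $k$. For example,
$\cE_p^+(t^n)=\Pi_{n+1}$ and $\cE^-_p(t^n)=\omega\Pi_n$.

\begin{thm}\label{main}
Let $a,b\in L^\infty$. There are a number $\nu\in\{0,1,2\}$, functions
$f_j\in N^\infty$ with $g_j:=Bf_j\in N^\infty$, $1\le j\le\nu$, and a
Blaschke product $\theta$ such that, for every $p\in(1,\infty)$, the
map
\[
(k_j)_{j=1}^\nu\mapsto\sum_{j=1}^\nu f_jk_j
\]
is a Banach space isomorphism of
\begin{equation}\label{param}
\Big\{(k_j)\in\cE_p^\pm(\theta,E)^\nu:\
\sum f_jk_j\in H^p,\ \sum g_jk_j\in H^p\Big\}
\end{equation}
onto $\ker(T(a)\pm H(b))$. If $\log|a|\in L^1$, then $\nu=2$ and
$\cE_p^\pm(\theta,E)=\cE_p^\pm(\theta)$. Otherwise $\nu\le1$.
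\end{thm}

\pf Whatever bounded $f_j\in\cD$ and inner $\theta$ are chosen, Lemma
\ref{basic} shows that the map sends \eqref{param} boundedly into the
kernel. We have to choose them so that it is bounded below and onto.
For the moment we allow $\theta$ to be any inner function.

\emph{Case 1: $\log|a|\in L^1$.} Here $E$ has full measure. By
Proposition \ref{dense} we can take $f_1,f_2\in\cD\cap L^\infty$ so
close to the indicator functions of $\sT_+$ and $\sT_-$ that
$f_1\wt f_2-\wt f_1f_2\in GL^\infty$. For $f\in L^p$ the system
\[
f_1k_1+f_2k_2=f,\qquad \wt f_1k_1+\wt f_2k_2=\pm\wt f
\]
then has a unique solution, and $\|k_j\|_p\le C\|f\|_p$. The pair
$(\pm\wt k_1,\pm\wt k_2)$ solves the same system, so
$\wt k_j=\pm k_j$. By Lemma \ref{basic}(ii),
\[
\begin{pmatrix}f\\ \pm B_\pm f\end{pmatrix}
=F\begin{pmatrix}k_1\\k_2\end{pmatrix},\qquad
F:=\begin{pmatrix}f_1&f_2\\g_1&g_2\end{pmatrix}.
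\]
Lemma \ref{basic}(iii) gives $\det F\ne0$. Hence there is an inner
function $\theta$ such that $\theta F^{-1}$ has entries in $N^+$. If
$f$ is in the kernel, the left-hand side belongs to $(H^p)^2$.
Therefore $\theta k_j\in N^+\cap L^p=H^p$, and $(k_j)$ lies in
\eqref{param}.

\emph{Case 2: $\log|a|\notin L^1$.} By Lemma \ref{basic}, the space
$\cD$ contains $\ker(T(a)+H(b))$ and $\omega\ker(T(a)-H(b))$. So if
$\cD=\{0\}$, we take $\nu=0$.

Otherwise let $0\ne f_*\in\cD$. For $f\in\cD$ the function
$w:=f_*Bf-fBf_*$ belongs to $N$, and
\[
\log|w|\le\log|\wt a|+\log^+|f_*\wt f-\wt f_*f|.
\]
The last term is integrable, while $\int\log|\wt a|=-\infty$. Hence
$w=0$, and Lemma \ref{basic}(iii) shows that
\begin{equation}\label{ratio}
f/f_*\ \text{is even on $E$ for every }f\in\cD.
\end{equation}

We now normalize $f_*$. Let $\mu:=\max(|f_*|,|\wt f_*|)$ on $E$ and
$\mu:=|f_*|$ off $E$, and let $h$ be outer with $|h|=1/\mu$. The
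function equal to $t^{-1}h/\wt h$ on $E$ and to $t^{-1}$ off $E$ is a
unimodular matching function. Corollary \ref{scal} therefore gives
$u\in N\cap GL^\infty$ such that $uh$ is even on $E$. Put
$f_1:=uhf_*$. Then $f_1\in\cD\cap L^\infty$, and for some
$\varepsilon>0$
\[
\max(|f_1|,|\wt f_1|)\ge\varepsilon\ \text{ on }E,\qquad
|f_1|\ge\varepsilon\ \text{ off }E.
\]
Consequently, if $\wt k=\pm k$ on $E$ and $f=f_1k$, then
\begin{equation}\label{bel}
|k|\le\varepsilon^{-1}\max(|f|,|\wt f|).
\end{equation}
Choose an inner $\theta$ with $\theta/f_1\in N^+$. Let
$f\in\ker(T(a)\pm H(b))$ and $k:=f/f_1$. Applying \eqref{ratio} to $f$
or to $\omega f$, we get $\wt k=\pm k$ on $E$. By \eqref{bel},
$\theta k\in N^+\cap L^p=H^p$. Finally, $g_1k=\pm B_\pm f\in H^p$.
Thus the assertion holds with $\nu=1$.

\emph{Passage to a Blaschke product.} By Frostman's theorem,
$\theta_\lambda:=(\theta-\lambda)/(1-\ol\lambda\theta)$ is a Blaschke
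product for some $|\lambda|<1$. The function
$e:=(1-\lambda\ol\theta)(1-\lambda\theta^\#)$ is even and belongs to
$N\cap GL^\infty$. Moreover,
$e^{-1}\ol\theta H^p=\ol{\theta_\lambda}H^p$. It remains to replace
$f_j,g_j,k_j,\theta$ by $ef_j,eg_j,k_j/e,\theta_\lambda$. \rbx

\begin{rem}\rm
(i) Let $\vartheta$ be an inner function such that all
$\vartheta f_j$ and $\vartheta g_j$ belong to $H^\infty$. The two
conditions in \eqref{param} say that $\vartheta\theta$ divides the
$H^p$-functions $\sum(\vartheta f_j)(\theta k_j)$ and
$\sum(\vartheta g_j)(\theta k_j)$.

(ii) The theorem gives the cokernels when applied to $(\wt a,b)$. If
$a\in GL^\infty$, no new matrix factorization is needed. Corollary
\ref{scal} provides $w\in N\cap GL^\infty$ with $a\wt w=\wt aw$. Then
$\wt b(wf)+aJ(wf)=wBf$, so the functions $wf_j,wg_j$ serve for the
cokernels.

(iii) The data in Case 1 obey no further restriction. Let
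$f_j,g_j\in N^\infty$ satisfy $f_1\wt f_2-\wt f_1f_2\in GL^\infty$ and
$f_1g_2\ne f_2g_1$. Then the equations $g_j=\wt bf_j+\wt aJf_j$
determine $a,b\in L^\infty$, and $\log|a|\in L^1$ by Lemma
\ref{basic}(iii).
\end{rem}

\section{A Coburn--Simonenko alternative and bases of
kernels}\label{s4}

The kernel and cokernel of $A$ can both be non-trivial. We show that
in this event one scalar equation describes each of them. The starting
point is an adaptation of the usual proof of the Coburn--Simonenko
theorem. Block Toeplitz kernels consisting of scalar multiples of one
vector function are studied in \cite{CP}.

Let $\widehat Bv:=\wt bv+aJv$ be the operator $B$ for the pair
$(\wt a,b)$.

\begin{lem}\label{wr}
If $f\in\ker A$ and $v\in\coker A$, then $f\widehat Bv=vBf$.
\end{lem}

\pf The function $t(f\widehat Bv-vBf)=af\wt v-\wt a\wt fv$ is odd and
belongs to $tH^1$. By \eqref{odd} it vanishes. \rbx

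Call $(f_0,g_0)\in H^\infty\times H^\infty$ a reduced pair if
$f_0\ne0$, $|f_0|^2+|g_0|^2=1$, and $f_0,g_0$ have no non-constant
common inner divisor. Every $\eta\in N$ equals $g_0/f_0$ for a reduced
pair. To see this, write $\eta$ as a quotient of $H^\infty$-functions,
cancel their greatest common inner divisor, and divide both by a
suitable outer function.

\begin{thm}\label{alt}
Let $a,b\in L^\infty$ and $a\ne0$ almost everywhere. The kernel and
cokernel of $A$ are both non-trivial if and only if there is a reduced
pair $(f_0,g_0)$ for which the function
\[
\gamma:=\frac{g_0-\wt bf_0}{\wt a\wt f_0}
\]
satisfies $K_p(\gamma)\ne\{0\}$ and $K_q(\gamma\wt a/a)\ne\{0\}$. In
this case $\gamma\wt\gamma=1$ and
\[
\ker A=f_0K_p(\gamma),\qquad \coker A=f_0K_q(\gamma\wt a/a).
\]
\end{thm}

\pf For any reduced pair, $B(f_0u)=g_0u$ is equivalent to
$Ju=\gamma u$. Likewise, $\widehat B(f_0u)=g_0u$ is equivalent to
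$Ju=(\gamma\wt a/a)u$. This gives both inclusions $\supset$, and hence
the sufficiency.

Suppose that the kernel and cokernel are non-trivial. By Lemma
\ref{wr}, the quotients $Bf/f$ and $\widehat Bv/v$, formed with their
non-zero elements, all equal one function $\eta\in N$. Write
$\eta=g_0/f_0$ with a reduced pair. For $f\in\ker A$ put $u:=f/f_0$.
Then $f_0u$ and $g_0u$ belong to $H^p$. It follows that $u\in L^p$ and
that the inner denominator of $u$ divides both $f_0$ and $g_0$. So
$u\in H^p$, and therefore $u\in K_p(\gamma)$. The cokernel is treated
in the same way. Finally, $\gamma=Ju/u$ for some $u\ne0$, whence
$\gamma\wt\gamma=1$. \rbx

If $a\in GL^\infty$, then $\gamma$ is bounded, as one sees by taking
norms in $J\Phi=V\Phi$ with $\Phi=u(f_0,g_0)^T$ and $V$ from
\eqref{V}. The two scalar spaces are then of the kind studied in
\cite{DS}, although $(a,b)$ need not be a matching pair.

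The next result extends the form of the bases in
\cite[Theorem 5.4]{DS} to all generating functions. It is analogous to
the kernel structure of finite Toeplitz and Hankel matrices \cite{HR}.

\begin{thm}\label{chains}
Let $a,b\in L^\infty$ and $\dim\ker A<\infty$. There are integers
$n_1\ge n_2\ge0$ and functions $\varphi_1,\varphi_2$ such that
\[
\{\varphi_i(t^k+t^{-k}):0\le k<n_i,\ i=1,2\}
\]
is a basis of $\ker A$. If $n_2>0$, then $\coker A=\{0\}$.
\end{thm}

\pf Let $\cK_j$ be the space of vectors $(f,Bf)$, $f\in\ker A$, which
vanish at the origin to order at least $j$. Let $C_j\subset\sC^2$ be
the space of their $j$-th Taylor coefficients. By Lemma \ref{basic},
multiplication by $s$ maps $\cK_{j+1}$ into $\cK_j$, and it preserves
the leading coefficient. Thus $C_{j+1}\subset C_j$. If $n_i$ denotes
the number of $j\ge0$ with $\dim C_j\ge i$, then
\[
\dim\ker A=\sum_j\dim C_j=n_1+n_2.
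\]
For each $i$ with $n_i>0$ choose
$(\varphi_i,B\varphi_i)\in\cK_{n_i-1}$, in such a way that their
coefficients of order $n_i-1$ are linearly independent. These vectors
are then linearly independent over $N$. So the $n_1+n_2$ functions
$s^k\varphi_i$, $0\le k<n_i$, are linearly independent elements of
$\ker A$, and we can replace $s^k$ by $t^k+t^{-k}$. If $n_2>0$, then
$B\varphi_1/\varphi_1\ne B\varphi_2/\varphi_2$, and Lemma \ref{wr}
shows that the cokernel is trivial. \rbx

\section{Operators with arbitrary matching pairs}\label{s5}

From now on $(a,b)$ is a matching pair, that is, $a,b\in GL^\infty$
and \eqref{match} holds. Invertibility is automatic if $A$ is Fredholm
\cite[Proposition 2.2]{BE}. The subordinated functions
\[
c=a/b=\wt b/\wt a,\qquad d=a/\wt b=b/\wt a
\]
are matching functions. The pair $(\wt a,b)$, which generates $A'$,
has the subordinated functions $\wt d,\wt c$.

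For a matching function $\gamma$ put
\[
X_\gamma^p:=\{h\in L^p:Jh=\gamma h\},\qquad
R_\gamma:H^p\to X^p_\gamma,\quad R_\gamma f:=f+\wt\gamma Jf.
\]
The involution $\wt\gamma J$ is symmetric with respect to the form
$(\cdot,\cdot)$, and $X_\gamma^p$ is its space of fixed points. Hence
the dual of $X_\gamma^p$ is $X_\gamma^q$, and
\begin{equation}\label{R}
R_\gamma'=2P|_{X_\gamma^q},\qquad \ker R_\gamma=K_p(-\gamma),\qquad
\ker R_\gamma'=JK_q(\wt\gamma).
\end{equation}

\begin{lem}\label{split}
Multiplication by $a$ maps $X_c^p$ onto $X^p_{\wt d}$, and
multiplication by $\wt b$ maps $X_c^p$ onto $X_d^p$. If $R_{\wt d}$ is
considered on $H^q$, then
\begin{equation}\label{prod}
A=\tfrac12R_{\wt d}'\,a\,R_c.
\end{equation}
Moreover, $Bf=\wt bR_cf$, and $B$ maps $\ker A$ into $K_p(d)$ with
null space $K_p(-c)$.
\end{lem}

\pf The relation $Jh=ch$ is equivalent to $J(ah)=\wt d\,ah$, and also
to $J(\wt bh)=d\,\wt bh$. Further, $af+bJf=aR_cf$ and
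$\wt bf+\wt aJf=\wt bR_cf$. Now use \eqref{R} and Lemma
\ref{basic}(i). \rbx

Formula \eqref{prod} is a counterpart of the factorization of the
associated block Toeplitz operator in \cite[Section 3]{DS}. It
involves $T(a)+H(b)$ alone, and not $T(a)-H(b)$.

For matching pairs only scalar factorizations are needed. By Corollary
\ref{scal}, choose $u,w\in N\cap GL^\infty$ with $Ju=-cu$ and $Jw=dw$.
Let $\theta$ be inner with $\theta/u,\theta/w\in H^\infty$, and put
$\varrho:=w/(\wt bu)$.

\begin{thm}\label{allm}
For every matching pair and every $p\in(1,\infty)$,
\[
\ker A=H^p\cap\{u(k_1+P(\varrho k_2)):k_1,k_2\in\cE_p^+(\theta),\
wk_2\in H^p\}.
\]
\end{thm}

\pf The function $\varrho$ is odd, and
$B(u\phi)=\wt bu(\phi-\wt\phi)$ for every $\phi$. If
$\phi=k_1+P(\varrho k_2)$ with even $k_1,k_2$, then
$\phi-\wt\phi=\varrho k_2$ and $B(u\phi)=wk_2$. This proves the
inclusion $\supset$.

Conversely, let $f=u\phi\in\ker A$. Then $\phi\in\ol\theta H^p$. Since
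$Bf\in K_p(d)$, the function $k_2:=Bf/w$ belongs to $\cE_p^+(\theta)$.
We have $\phi-\wt\phi=\varrho k_2$, so $k_1:=\phi-P(\varrho k_2)$ is
even and belongs to $\cE_p^+(\theta)$ as well. \rbx

Theorem 4.1 and Corollary 6.4 of \cite{DS} concern functions $c$ for
which the Coburn--Simonenko theorem holds whatever $a$ is. We can now
list all such functions.

\begin{thm}\label{cs}
For a matching function $c$ the following are equivalent.
\begin{enumerate}
\item For every $a\in GL^\infty$, the operator $T(a)+H(a\wt c)$ on
$H^p$ has trivial kernel or trivial cokernel.
\item $K_p(-c)=\{0\}$ and $K_q(\wt c)=\{0\}$.
\end{enumerate}
\end{thm}

\pf Assume (ii). By Lemma \ref{split} for $A$ and $A'$, the kernel
embeds into $K_p(d)$, and the cokernel equals $K_q(-\wt d)$. If
$g\in K_p(d)$ and $v\in K_q(-\wt d)$, then $tgv$ is an odd function in
$tH^1$. So $g=0$ or $v=0$, and (i) follows.

Suppose that $K_p(-c)\ne\{0\}$, and choose $a\in GL^\infty$ with
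$a/\wt a=-tc$. Then $d=-t$. The kernel contains $K_p(-c)$, and the
cokernel contains $1\in K_q(-\wt d)$.

Suppose that $0\ne v\in K_q(\wt c)$. Let $f$ be outer with
$|f|=2\|c\|_\infty$ on $\sT_+$ and $|f|=1$ on $\sT_-$. Then
$R_cf\in GL^\infty$. Define $\wt b:=1/R_cf$ and $a:=bc$. Now $Bf=1$,
so $f\in\ker A$ and $d=t^{-1}$. Furthermore,
\[
\widehat B(vf)=\wt b\,(vf+t^{-1}J(vf))=\wt b\,(vf+Jv\,Jf)
=\wt b\,vR_cf=v.
\]
Thus $0\ne vf\in\coker A$. In both cases (i) fails. \rbx

\section{Fredholm operators with matching pairs}\label{s6}

Recall that a weight $w$ on $[-1,1]$ belongs to the Muckenhoupt class
$A_p$ if
\[
\sup_I\Big(\frac1{|I|}\int_Iw\Big)
\Big(\frac1{|I|}\int_Iw^{1-q}\Big)^{p-1}<\infty,
\]
where $I$ runs through the subintervals of $[-1,1]$.

\begin{defn}\label{def}
A $p$-factorization of a matching function $\gamma$ is a
representation
\begin{equation}\label{fac}
\gamma=t^{2n}\,\theta\,\gamma_+\wt\gamma_+^{\,-1},\qquad
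(1+t)\gamma_+\in H^q,\quad(1-t)\gamma_+^{-1}\in H^p,
\end{equation}
where $n\in\sZ$, the function $\theta$ is inner, and
$\theta\wt\theta=1$. We call $\gamma$ $p$-regular of index $n$ if
\eqref{fac} holds with $\theta=1$ and the weight
\begin{equation}\label{weight}
w(\cos\alpha):=\frac{|1-e^{i\alpha}|^p}
{|\gamma_+(e^{i\alpha})|^p\,\sin\alpha},\qquad0<\alpha<\pi,
\end{equation}
belongs to $A_p$.
\end{defn}

For $\theta=1$, formula \eqref{fac} is the antisymmetric factorization
of \cite{BE}.

\begin{lem}\label{K}
If \eqref{fac} holds, then
\[
K_q(\wt\gamma)=H^q\cap\frac{\gamma_+}{1-t}\,
\{k\in H^1:k=-t^{2n}\theta\wt k\}.
\]
This space is finite-dimensional if $\theta$ is a finite Blaschke
product. It equals $t^{n-1}(1+t)\gamma_+\Pi_n$ if $\theta=1$.
\end{lem}

\pf The function $u:=(1-t)/\gamma_+\in H^p$ satisfies
$\wt u=-t^{-2n-1}\ol\theta\gamma u$. For $v\in H^q$ we have
$k:=uv\in H^1$, and $Jv=\wt\gamma v$ is equivalent to
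$k=-t^{2n}\theta\wt k$. Such $k$ lie in
$H^1\cap t^{2n}\theta\ol{H^1}$, which has finite dimension when
$\theta$ is a finite Blaschke product. If $\theta=1$, apply
\eqref{odd} to $t^{-n}k$. \rbx

The next proposition restates a theorem of Basor and Ehrhardt.

\begin{prop}\label{BE}
The operator $R_\gamma:H^p\to X_\gamma^p$ is Fredholm if and only if
$\gamma$ is $p$-regular. If the index of $\gamma$ is $n$, then
$\ind R_\gamma=-n$.
\end{prop}

\pf Choose $\phi\in GL^\infty$ with $\gamma=\wt\phi/\phi$. The
operator $\phi(I+J)$ maps $H^q$ isomorphically onto $X^q_\gamma$, and
$T(\phi)+H(\phi)=\frac12R'_\gamma\,\phi(I+J)$ on $H^q$. By
\cite[Theorems 1.1 and 1.3]{BE2}, this operator is Fredholm if and
only if $\phi=\phi_-t^\varkappa\phi_0$, where $\phi_0$ is even,
\[
(1+t^{-1})\phi_-\in\ol{H^q},\qquad(1-t^{-1})\phi_-^{-1}\in\ol{H^p},
\]
and the function
\[
\sigma(\cos\alpha):=|\phi_0(e^{i\alpha})|^{-1}
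(1+\cos\alpha)^{1/(2p)}(1-\cos\alpha)^{-1/(2q)}
\]
satisfies $\sigma^q\in A_q$. The index is then $-\varkappa$. The
integrability conditions imposed on $\phi_0$ in \cite{BE2} follow from
those on $\phi_-$, since $\phi\in GL^\infty$.

Put $\gamma_+=\wt\phi_-$ and $n=-\varkappa$. The function
$\phi_0=\phi t^n/\phi_-$ is even exactly when
$\gamma=t^{2n}\gamma_+/\wt\gamma_+$. Finally, $\sigma^q\in A_q$ means
that $\sigma^{-p}\in A_p$, and $\sigma^{-p}$ is comparable to the
weight \eqref{weight}. \rbx

If $A$ is Fredholm, then \eqref{prod} shows only that $R_c$ is
semi-Fredholm. The following result deals with this situation. Its
proof uses the extremal function of a Toeplitz kernel, a device
familiar from \cite{Hi,HS}.

\begin{prop}\label{inner}
If $R_\gamma:H^p\to X_\gamma^p$ has closed range and
finite-dimensional kernel, then $\gamma$ admits a $p$-factorization.
\end{prop}

\pf \emph{Normalization.} Let $h$ be outer with $|h|=|\gamma|^{1/2}$,
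and let $\phi:=t^l/h$. Replacing $\gamma$ by $\gamma\phi/\wt\phi$ does
not affect the existence of \eqref{fac}, and it replaces
$R:=I+\wt\gamma J$ by $\phi^{-1}R\phi$. For large $l$, the kernel of
$R_\gamma$ meets $t^{l-1}H^p$ only in zero. So we may assume that
$|\gamma|=1$ and that $R$ is bounded below on $t^{-1}H^p$. Then
$\wt\gamma=\ol\gamma$ and $\gamma^\#=\gamma$.

\emph{An estimate.} Let $y=\varphi+\wt\gamma J\psi$ with
$\varphi,\psi\in H^p$. Since $R\wt\gamma J=R$ and $\omega$ is odd,
\[
Ry=R(\varphi+\psi),\qquad R(\omega y)=R(\omega(\varphi-\psi)).
\]
Both $\varphi+\psi$ and $\omega(\varphi-\psi)$ belong to $t^{-1}H^p$.
Therefore
\begin{equation}\label{est}
\|(1-t^2)\varphi\|_p+\|(1-t^2)\psi\|_p\le
C\|\varphi+\wt\gamma J\psi\|_p.
\end{equation}

\emph{The extremal function.} Let $Z$ be the closure of
$tH^p+\wt\gamma J(tH^p)$ in $L^p$. By \eqref{est},
$\delta:=\mathrm{dist}(1,Z)>0$. The annihilator of $Z$ with respect to
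the form $\int yv$ is
\[
\cK=\{v\in H^q:t\gamma\ol v\in H^q\}.
\]
By duality, $\delta$ is the maximum of $|v(0)|$ over the unit ball of
$\cK$. By strict convexity, there is exactly one $v\in\cK$ with
$\|v\|_q=1$ and $v(0)=\delta$. The space $\cK$ contains $v^\#$ and the
outer factor of $v$. Hence $v^\#=v$, and $v$ is outer. It follows that
\[
\theta:=t\gamma\ol v/v=t\gamma\wt v/v
\]
is inner and $\theta\wt\theta=1$. With $\gamma_+:=v/(1+t)$ we obtain
$\gamma=\theta\gamma_+/\wt\gamma_+$ and $(1+t)\gamma_+\in H^q$. It
remains to prove that $(1-t^2)/v\in H^p$.

Choose $y\in1+Z$ with $\|y\|_p=\delta$. Then
$\int yv=\delta=\|y\|_p\|v\|_q$, so $yv\ge0$. Write $y$ as the
$L^p$-limit of functions $y_j=\varphi_j+\wt\gamma J\psi_j$, where
$\varphi_j,\psi_j\in H^p$, $\varphi_j(0)=1$ and $\psi_j(0)=0$. We have
\[
vy_j=v\varphi_j+\ol{\theta v\psi_j^\#}.
\]
Thus $\chi_j:=v(\varphi_j-\theta\psi_j^\#)\in H^1$ has the same
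imaginary part as $vy_j$, and this imaginary part tends to zero in
$L^1$. Since $\chi_j(0)=\delta$, the Schwarz formula shows that
$\chi_j\to\delta$ pointwise in the disc. So the functions
$(1-t^2)(\varphi_j-\theta\psi_j^\#)$ converge pointwise in the disc to
$\delta(1-t^2)/v$. They are bounded in $H^p$ by \eqref{est}, and hence
the limit belongs to $H^p$. \rbx

\begin{thm}\label{fred}
Let $(a,b)$ be a matching pair. If $A=T(a)+H(b)$ is Fredholm on $H^p$,
then $c$ admits a $p$-factorization and $\wt d$ admits a
$q$-factorization. Moreover, exactly one of the following cases
occurs.
\begin{itemize}
\item[{\rm(R)}] The function $c$ is $p$-regular and $\wt d$ is
$q$-regular.
\item[{\rm(S)}] Both $K_q(\wt c)$ and $K_p(d)$ are
infinite-dimensional, and no such factorization of $c$ or of $\wt d$
has a finite Blaschke product as its inner factor.
\end{itemize}
Conversely, if {\rm(R)} holds with indices $n$ for $c$ and $m$ for
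$\wt d$, then $A$ is Fredholm and $\ind A=m-n$.
\end{thm}

\pf Let $A$ be Fredholm. By \eqref{prod} and its adjoint, $R_c$ on
$H^p$ and $R_{\wt d}$ on $H^q$ have closed ranges and
finite-dimensional kernels. Proposition \ref{inner} gives the
factorizations.

If one of the spaces $K_q(\wt c)$, $K_p(d)$ is finite-dimensional,
then one of these two operators is Fredholm by \eqref{R}. By
\eqref{prod} so is the other, and Proposition \ref{BE} gives (R). If
both spaces are infinite-dimensional, Lemma \ref{K} gives (S). The
same lemma shows that the two cases exclude each other. The converse
follows from \eqref{prod} and Proposition \ref{BE}. \rbx

\begin{cor}\label{crit}
Suppose that at least one of the spaces $K_p(d)$, $K_q(\wt c)$ is
finite-dimensional. Then $A$ is Fredholm on $H^p$ if and only if $c$
is $p$-regular and $\wt d$ is $q$-regular.
\end{cor}

The hypothesis holds if $T(d)$ is Fredholm on some $H^r$ with
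$r\le p$, or if $T(c)$ is Fredholm on some $H^r$ with $r\ge p$. In
particular, it holds if just one of $c,d$ is piecewise continuous
\cite[Proposition 7.4]{DS}. By Lemma \ref{K}, it also holds if just
one of the two factorizations assumed in \cite{BE} exists.

We turn to the kernel. Define the Hankel form
\[
\Gamma(g,v):=\int\frac{t\,g\,v}{\wt b},\qquad g\in K_p(d),\quad
v\in K_q(\wt c).
\]
In both cases the two spaces are given by Lemma \ref{K}.

\begin{thm}\label{fker}
Let $(a,b)$ be a matching pair such that $A$ is Fredholm on $H^p$.
\begin{enumerate}
\item In case {\rm(R)} write $c=t^{2n}c_+/\wt c_+$ and
$\wt d=t^{2m}d_+/\wt d_+$ as in Definition \ref{def}, and put
$\rho:=t^{n+m-1}(1+t)^2c_+d_+/\wt b\in L^1$. Then
\[
(\pi_1,\pi_2)\mapsto
\frac{\omega\pi_1+P_0(\rho\pi_2)}{t^n(1+t)c_+}
\]
is an isomorphism of
$\Pi_{-n}\times\{\pi_2\in\Pi_m:\int\rho\pi_2s^j=0,\ 0\le j<n\}$ onto
$\ker A$.
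\item In case {\rm(S)} fix a non-zero $v_0\in K_q(\wt c)$. Then
\[
g\mapsto\frac{P(tv_0g/\wt b)}{tv_0}
\]
is an isomorphism of
$G:=\{g\in K_p(d):\Gamma(g,v)=0\text{ for all }v\in K_q(\wt c)\}$ onto
$\ker A$.
\end{enumerate}
\end{thm}

\pf By Lemma \ref{split}, $B$ maps $\ker A$ onto the set of those
$g\in K_p(d)$ for which $g/\wt b\in\im R_c$. The range of $R_c$ is
closed, and $(g/\wt b,Jv)=\Gamma(g,v)$. So by \eqref{R} this set is
$G$, in both cases. Further, if $Jv_0=\wt cv_0$ and $\phi:=tv_0f$,
then
\begin{equation}\label{phi}
\phi+\wt\phi=tv_0R_cf=tv_0\,Bf/\wt b.
\end{equation}

In case (S), for $f\in\ker A$ we have $\phi\in tH^1$. Hence
$\phi=P(\phi+\wt\phi)$, and \eqref{phi} proves (ii).

In case (R) take $v_0:=t^{n-1}(1+t)c_+$. This function satisfies
$Jv_0=\wt cv_0$ for every $n\in\sZ$. By Lemma \ref{K},
$K_q(\wt c)=v_0\Pi_n$, and $K_p(d)$ consists of the functions
$g=t^{m-1}(1+t)d_+\pi_2$ with $\pi_2\in\Pi_m$. Since
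$tv_0g/\wt b=\rho\pi_2$, the condition $g\in G$ is the moment
condition in (i).

Let $f\in\ker A$ and $Bf=g$. Then $\phi\in t^nH^1$, and \eqref{phi}
gives
\[
\phi-P_0(\rho\pi_2)=\phi-P_0(\phi+\wt\phi)
=\sum_{1\le j\le-n}\widehat\phi_{-j}(t^{-j}-t^j)\in\omega\Pi_{-n}.
\]
So $f$ has the stated form, and every admissible $\pi_2$ occurs. For
$\pi_1\in\Pi_{-n}$, the function
$\omega\pi_1/(tv_0)=t^{-n-1}(1-t)c_+^{-1}\pi_1$ belongs to $H^p$, and
$B$ annihilates it by \eqref{phi}. Hence $\pi_1$ is arbitrary. The map
is injective because $Bf$ determines $\pi_2$. \rbx

The cokernel is obtained by interchanging $(c,p,n)$ and $(\wt d,q,m)$,
which does not change $\rho$. In case (R) the resulting dimensions are
those found in \cite{BE}. The Fredholm pairs of
\cite[Theorems 6.1--6.3]{DS} and the piecewise continuous pairs of
\cite[Theorem 7.7]{DS} all fall under case (R).

\section{Two examples}\label{s7}

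The first example shows that case (R) goes beyond the method of
\cite[Section 7]{DS}, which consists in varying $p$. It uses a slowly
oscillating weight of the kind studied in \cite{BK}.

\begin{prop}
For every $p\in(1,\infty)$ there is a matching pair $(a,b)$ such that
$T(a)+H(b)$ is invertible on $H^p$, while $T(c)$ is not Fredholm on
any space $H^r$, $1<r<\infty$.
\end{prop}

\pf The function $L:=\log(2e/(1-t))$ maps the disc into the half-strip
$\mathrm{Re}\,z>1$, $|\mathrm{Im}\,z|<\pi/2$. Put
\[
\psi(z):=-\frac zp+\frac z2\sin\log z,\qquad c_+:=e^{\psi(L)},\qquad
a:=c_+/|c_+|,\qquad b:=\wt a.
\]
The derivative $\psi'$ is bounded in the half-strip. As $z\to+\infty$
along the real axis, $\psi''(z)\to0$, while $\psi'$ takes each value
in the interval $\Lambda:=\{\lambda:|\lambda+1/p|\le1/\sqrt2\}$
infinitely often and takes no other value. It follows that $c_+$ is
outer, that $c_+^{\pm1}=O(|1-t|^{-M})$ in the disc for some integer
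$M$, and that on $\sT$
\[
|c_+|\asymp\exp\psi(\log(2e/|1-t|)).
\]
Since $\wt c_+=\ol{c_+}$, we have $c=c_+/\wt c_+$ and $d=1$.

The weight \eqref{weight} of $c$ is comparable to $(1+x)^{-1/2}W(1-x)$,
where
\[
\frac{d\log W(y)}{d\log y}=\frac{p-1+p\psi'}2 .
\]
The right-hand side stays in a compact subset of $(-1,p-1)$. Hence the
weight belongs to $A_p$. The integrability of $w$ and $w^{1-q}$ gives
$(1-t)/c_+\in H^p$ and $(1+t)c_+\in H^q$. Thus $c$ is $p$-regular of
index $0$. The constant $\wt d=1$ is $q$-regular of index $0$. By
Theorems \ref{fred} and \ref{fker}, the operator is invertible.

Suppose that $T(c)$ is Fredholm on $H^r$. Then $c=h_-t^kh_+$, where
$h_+^{\pm1}\in H^1$, $h_-^{\pm1}\in\ol{H^1}$, and $|h_+|^{-r}$ is an
$A_r$-weight on $\sT$; see \cite{BK}. From $c_+/h_+=t^kh_-\wt c_+$ we
see that both functions $(1-t)^M(c_+/h_+)^{\pm1}$ are polynomials.
Hence $1/h_+$ is a constant multiple of $(1-t)^j/c_+$ for some
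$j\in\sZ$.

Consequently, the weight
$|\alpha|^{rj}\exp(-r\psi(\log(2e/|\alpha|)))$ satisfies the
$A_r$-condition near $\alpha=0$. For each $\lambda\in\Lambda$, suitably
normalized dilations of this weight converge pointwise to
$|\alpha|^{r(j+\lambda)}$. Fatou's lemma then gives
$-1/r<j+\lambda<1-1/r$ for all $\lambda\in\Lambda$. This is
impossible, because $\Lambda$ has length $\sqrt2$. \rbx

The second example concerns case (S). Let $p=2$, and let $\theta$ be
an inner function with $\theta\wt\theta=1$ which is not a finite
Blaschke product. Take an even function $a\in GL^\infty$ and put
$b:=a\ol\theta$. Then $c=\theta$ and $d=\ol\theta$, and both
$K_2(d)$ and $K_2(\wt c)$ equal $K_2(\ol\theta)$. This space is
infinite-dimensional. Indeed, the model space $\ker T(\ol\theta)$
equals $K_2(\ol\theta)\dotplus K_2(-\ol\theta)$, and multiplication by
$\omega$ embeds a subspace of codimension at most one of the second
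summand into the first.

For $f\in H^2$ we have
\[
\|R_cf\|_2^2=2\|f\|_2^2,\qquad
\int Af\cdot\ol f=\frac12\int a|R_cf|^2.
\]
So $A$ is invertible whenever $\mathrm{Re}\,a\ge\varepsilon>0$, and
case (S) does occur.

The proof of Theorem \ref{fker}(ii) uses only that $R_c$ has closed
range, so it applies to every even $a\in GL^\infty$. Here
$\Gamma(g,v)=\int a^{-1}g\wt v$. Thus $\ker A$ is isomorphic to the
kernel of the compression of multiplication by $a^{-1}$ to
$K_2(\ol\theta)$. Given any even $\sigma\in L^\infty$, the function
\[
a^{-1}:=\sigma+\lambda\big(\theta+\ol\theta+
i(\theta^2+\ol\theta^2)\big)
\]
is invertible for large $\lambda$ and has the same compression as
$\sigma$. Hence every truncated Toeplitz operator on
$\ker T(\ol\theta)$ with a bounded even symbol, restricted to
$K_2(\ol\theta)$, appears as the form $\Gamma$ of a matching pair.

\end{document}
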